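\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sthm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\newtheorem{quest}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
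\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Uncountable Picard groups]{Uncountable Picard groups of higher real $K$-theories at $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Picard groups of the higher real $K$-theories $E_h^{hG}$. At every prime and height, we prove that $\Pic(E_h^{hG})$ is finite if and only if $\pi_{-1}E_h^{hG}$ is finite. We then show that the gap theorem of Hill-Hopkins-Ravenel has no analog for the quaternion group. At the prime $2$ and all large heights $h\equiv 2 \pmod 4$, the group $\pi_{-1}E_h^{hG}$ is infinite whenever $G$ contains a quaternion group of automorphisms of the formal group. These higher analogs of topological modular forms therefore have uncountably many invertible modules.
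\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the invertible modules over higher real $K$-theories. Let $\Gamma$ be a formal group law of height $h$ over a finite field $k$ of characteristic $p$. The Lubin-Tate spectrum $E_h$ of $(k,\Gamma)$ is an $\E_\infty$-ring with an action of $\mathbb{G}_h=\Aut(k,\Gamma)$. We write $\cO_h^\times\leq\mathbb{G}_h$ for the subgroup fixing $k$. The \emph{higher real $K$-theories} are the spectra $E_h^{hG}$ for finite $G\leq\mathbb{G}_h$.

Questions of periodicity and duality for these spectra are questions about their Picard groups. Moreno Del Angel \cite{MDA} determines several $K(h)$-local Spanier-Whitehead duals by computing with the $J$-homomorphism
\[J\colon \mathrm{RO}(G)\longrightarrow\Pic(E_h^{hG}),\qquad V\mapsto(\Sigma^VE_h)^{hG}.\]
At $p=2$, Duan-Hill-Li-Liu-Shi-Wang-Xu \cite{DHL} have since shown that the image of $J$ is finite. One would like to know how much of the Picard group this accounts for.

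The known computations suggest that it accounts for nearly all of it. The Picard group is finite cyclic at height $p-1$ \cite{HMS}. It is $\Z/2^{h+2}$ for $G=C_2$ at every height \cite{HLS}. For $G=C_4$ at height $2$ it is $\Z/32\oplus\Z/2$, and $J$ is surjective \cite{BBHS}.

\begin{quest}\label{q1}
Is $\Pic(E_h^{hG})$ always finite?
\end{quest}

These computations use the descent spectral sequence of Mathew-Stojanoska \cite{MS}, and they require knowing all the differentials in a homotopy fixed point spectral sequence. Our first result reduces Question \ref{q1} to a single homotopy group, with no such input.

\begin{alphthm}[Theorems \ref{infinite} and \ref{finite}]\label{thmA}
Let $p$ and $h$ be arbitrary and let $G\leq\mathbb{G}_h$ be finite. If $\pi_{-1}E_h^{hG}$ is finite, then $\Pic(E_h^{hG})$ is finite. Otherwise, $\Pic(E_h^{hG})$ contains a subgroup isomorphic to $\prod_{\mathbb{N}}\Z/p$.
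\end{alphthm}

The degree $-1$ lies in the gap of Hill-Hopkins-Ravenel \cite{HHR}. For cyclic $2$-groups, the periodic theories built from norms of Real bordism have no homotopy in degrees $-3$, $-2$ and $-1$. By Theorem \ref{thmA}, any such gap for $E_h^{hG}$ forces its Picard group to be finite.

The only noncyclic finite $p$-group occurring in any $\cO_h^\times$ is the quaternion group $Q_8$, which requires $p=2$ and $h\equiv2\pmod 4$ \cite{Hew}. At height $2$ it is the group responsible for $L_{K(2)}\mathrm{TMF}$, whose homotopy does vanish in degree $-1$. Our second result says that this does not persist.

\begin{alphthm}[Theorem \ref{gapfails}]\label{thmB}
Let $p=2$. There is an integer $h_0$ with the following property. If $h\geq h_0$ and $G\leq\mathbb{G}_h$ is a finite subgroup such that $G\cap\cO_h^\times$ contains $Q_8$, then $\pi_{-1}E_h^{hG}$ is infinite.
\end{alphthm}

\begin{alphcor}\label{corC}
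For $h$ and $G$ as in Theorem \ref{thmB}, the group $\Pic(E_h^{hG})$ contains $\prod_{\mathbb{N}}\Z/2$. In particular, it and the cokernel of $J$ are uncountable.
\end{alphcor}

Our proof does not give a value for $h_0$, and we do not settle the quaternionic heights below it.

We now describe the method. In Section \ref{secpic} we use Rezk's logarithm \cite{Rezk} to show that invertible modules deform without obstruction. This gives one half of Theorem \ref{thmA}. The other half is an approximation argument in the style of Elkik \cite{Elkik}. Picard groups are studied through quotients of the ring in a related way in \cite{LZ}.

The class in degree $-1$ is constructed in Section \ref{secsix}, in the cohomology of a space at height $6$. The Klein four-group $Q_8/\{\pm1\}$ has rank two, and the class is a form of the generator of $H^1(\bP^1;\cO(-2))$. We compute no differentials. Instead we cancel them one at a time with an operator on tensor powers, somewhat as symmetric groups are used in J.~Smith's construction of finite complexes \cite[Appendix C]{Rav}. In Section \ref{sectrans} we find this cohomology at a point of height $6$ in the Lubin-Tate space of height $h$. The local model is Drinfeld's \cite{Dri}, made spectral by Lurie's deformation theory \cite{Lurie}.

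\subsection*{Notation \& conventions}
All group actions on spectra are Borel. An \emph{equivariant $E$-module} is an $E$-module with a semilinear action. For a Lubin-Tate spectrum $E$ we write $E_0=\pi_0E$, and $\fm=(p,u_1,\dots,u_{h-1})$ for its maximal ideal. For an $E$-module $Y$ we write $Y_0=\pi_0Y$ and $\overline{Y}=Y_0/\fm$, and $Y^\vee$ for the $E$-linear dual. The symbol $\sphere[t]$ denotes the $\E_\infty$-ring $\Sigma^\infty_+\mathbb{N}$, and $\rho_H$ is the real regular representation of $H$.

\subsection*{Some spectral sequences}
We write $\cE_r$ for the pages of a spectral sequence. The following is standard. See \cite{HMS} for the first sentence and \cite{Mathew} for its consequences.

\begin{sthm}\label{descent}
The map $E_h^{hG}\to E_h$ is a faithful $G$-Galois extension. Hence $E_h^{hG}$-modules are equivalent to equivariant $E_h$-modules, and $E_h^{hG}$ lies in the thick subcategory generated by $E_h$. There is an $r_0$ such that the homotopy fixed point spectral sequence of every equivariant $E_h$-module degenerates at $\cE_{r_0}$, with a horizontal vanishing line independent of the module. The same holds for the $G/N$-extension $E_h^{hG}\to E_h^{hN}$ when $N\leq G$ is normal.
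\end{sthm}

We also use that a class of positive filtration in a homotopy fixed point spectral sequence is a permanent cycle whenever its image in the Tate spectral sequence is \cite[Theorem 3.6]{DLS}.

\section{Picard groups and the homotopy group in degree $-1$}\label{secpic}

In this section $p$, $h$ and $G$ are arbitrary. We write $E=E_h$ and $R=E^{hG}$.

\subsection{A system of parameters}

\begin{lem}\label{params}
There is an $\E_2$-ring map $\sphere[s_1,\dots,s_h]\to R$ such that the $s_i$ form a system of parameters of $E_0$, with $s_1\mapsto p^{|G|}$. The ring $\pi_0R$ is Noetherian and local, and each $\pi_jR$ is finitely generated over it.
\end{lem}
\begin{proof}
By prime avoidance and taking norms, we find an invariant system of parameters $f_1=p,f_2,\dots,f_h$ of $E_0$. The ring $\sphere[s]$ is obtained from the free $\E_2$-ring on $s$ by attaching even cells \cite[Proposition 3.11]{ABM}. So each $f_i$ is the image of $1$ under an $\E_2$-map from $\mathbb{N}$ to the multiplicative monoid $\Omega^\infty E$. Since $\E_\infty$-monoids form a semiadditive category, there is an $\E_\infty$ norm map $\Omega^\infty E\to(\Omega^\infty E)^{hG}=\Omega^\infty R$. The product of the $h$ composites is an $\E_2$-map $\mathbb{N}^h\to\Omega^\infty R$, and the image of $s_i$ in $E_0$ is $f_i^{|G|}$.

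The spectrum $R$ is complete at $(p,s_1,\dots,s_h)$. Each $H^s(G;\pi_tE)$ is finitely generated over $\Z_p[[s_1,\dots,s_h]]$, so by the vanishing line the same is true of each $\pi_jR$. Finally, $\pi_0R\to E_0$ is finite with nilpotent kernel, so $\pi_0R$ is local.
\end{proof}

\subsection{Deforming the unit}
Let $\Def(R)$ be the group of equivalence classes of invertible $R[[t]]$-modules $L$ equipped with an equivalence $L/t\simeq R$.

\begin{prop}\label{exp}
There is an isomorphism of groups $\prod_{n\geq1}\pi_{-1}R\cong\Def(R)$ with the following property. Suppose $L$ corresponds to a sequence whose first nonzero term is $y$, in position $n$. Then there is a $z\in\pi_{-1}L$ with $t^nz=0$ whose image in $\pi_{-1}(L/t)=\pi_{-1}R$ is $y$.
\end{prop}
\begin{proof}
Let $U_n$ be the fiber of $gl_1(E[t]/t^{n+1})\to gl_1E$, and let $U=\lim_nU_n$. By descent, $\Def(R)=\pi_0(\Sigma U)^{hG}$.

Subtracting $1$ gives equivalences of pointed spaces $\Omega^\infty U_n\simeq\Omega^\infty\bigoplus_{i=1}^nEt^i$, which are equivariant and compatible in $n$. The functor $L_{K(h)}$ factors through $\Omega^\infty$ \cite{Kuhn}, so we obtain compatible equivariant logarithms
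\[\ell_n\colon U_n\longrightarrow L_{K(h)}U_n\simeq\bigoplus_{i=1}^nEt^i.\]
We claim that each $\ell_n$ is a connective cover. The ring $E[t]/t^2$ is a trivial square-zero extension, so $U_1\simeq\tau_{\geq0}E$ and the claim holds for $n=1$. In general, $t\mapsto t^n$ gives a sequence $U_1\to U_n\to U_{n-1}$ which is short exact on homotopy groups both before and after localization. The claim follows by induction.

Since $(\tau_{<0}E)^{hG}$ has homotopy only in degrees $\leq-2$, we have $\pi_{-1}(\tau_{\geq0}E)^{hG}=\pi_{-1}R$. Thus $\Def(R)\cong\prod_n\pi_{-1}R$.

A class $x\in\pi_0(\Sigma U_1)^{hG}$ is a deformation $L_x$ of $R$ over $R[t]/t^2$. Let $\partial x\in\pi_{-1}R$ be the boundary map of $R\to L_x\to R$. The assignment $\partial$ comes from an equivariant map $\Omega^\infty\Sigma U_1\to\Omega^\infty\Sigma E$ which on loop spaces sends $1+tf$ to $\pm f$, so it is bijective. It is additive because it is defined naturally for all trivial square-zero extensions. We compose the isomorphism above with $\partial$ in each factor.

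Now let $L$ be as in the statement. Then $L/t^{n+1}$ is the base change along $t\mapsto t^n$ of the deformation $L_x$ with $\partial x=y$. So there is a class $e\in\pi_0(L/t^n)$ whose obstruction to lifting to $L/t^{n+1}$ is $y$. We take $z$ to be the boundary of $e$ in the cofiber sequence $L\xrightarrow{t^n}L\to L/t^n$.
\end{proof}

\begin{thm}\label{infinite}
If $\pi_{-1}R$ is infinite, then $\Pic(R)$ contains $\prod_{\mathbb{N}}\Z/p$.
\end{thm}
\begin{proof}
The group $\pi_{-1}R$ is detected in finitely many positive filtrations, so it is killed by a power of $p$. Its $p$-torsion submodule is therefore infinite. By finite generation, there are a $y\in\pi_{-1}R$ with $py=0$ and a parameter $s=s_i$ no power of which kills $y$. Choose $c$ so that $s^c$ kills all $s$-power torsion in $\pi_{-1}R$. By Krull's intersection theorem, there is a positive power $g$ of $s$ with
\[s^cy\notin g\cdot\pi_{-1}R.\]

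Lemma \ref{params} gives an $\E_2$-map $R[t]\to R$ with $t\mapsto g$. Base change along it is a monoidal functor $L\mapsto L/(t-g)$. It sends $R[[t]]$ to the unit, since $g\in\fm$. It therefore defines a homomorphism $\Def(R)\to\Pic(R)$. We show that this is injective on the subgroup $\prod_n\F_p\,y$.

Let $L$ be a nonzero element of this subgroup, and suppose that $L/(t-g)\simeq R$. By Proposition \ref{exp}, there is a $z\in\pi_{-1}L$ with $t^nz=0$ which reduces to $y$ modulo $t$. Its image under the injection
\[(\pi_{-1}L)/(t-g)\longrightarrow\pi_{-1}(L/(t-g))\cong\pi_{-1}R\]
is killed by $g^n$, hence by $s^c$. So $s^cz\in(t-g)\pi_{-1}L$. Reducing modulo $t$ gives $s^cy\in g\cdot\pi_{-1}R$, a contradiction.
\end{proof}

\subsection{Finiteness of the Picard group}
Write $\sphere[s]=\sphere[s_1,\dots,s_h]$, and let $I^n\subset\sphere[s]$ be the span of the monomials of degree at least $n$. By Lemma \ref{params}, $\Mod_R$ is tensored over $\Mod_{\sphere[s]}$. We write $I^nP=I^n\ox_{\sphere[s]}P$, and $P/I^n$ for the cofiber of $I^nP\to P$. The $s_i$ form a regular sequence in $E_0$, so $\pi_*I^nE=(s_1,\dots,s_h)^n\pi_*E$.

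\begin{lem}\label{AR}
If $\pi_{-1}R$ is finite, there is a $c$ such that for all $n\geq c$ the map
\[\pi_{-1}(I^nR/I^{n+1+c}R)\longrightarrow\pi_{-1}(I^{n-c}R/I^{n+1}R)\]
is zero.
\end{lem}
\begin{proof}
Let $y_i$ act by $s_i\colon I^n\to I^{n+1}$. By the vanishing line, $\bigoplus_n\pi_jI^nR$ is a finitely generated graded $\pi_0R[y_1,\dots,y_h]$-module. So is its submodule $\bigoplus_n\ker(\pi_jI^nR\to\pi_jR)$. Choose $c$ so that for $j=-1,-2$ this submodule is generated in degrees $\leq c$. The $y_i$ commute with the inclusions $I^{n+1}\to I^n$, so for these $j$ the kernel of $\pi_jI^{n+c}R\to\pi_jR$ maps to zero in $\pi_jI^nR$.

Finite generation and the finiteness of $\pi_{-1}R$ also imply that $\pi_{-1}I^nR\to\pi_{-1}R$ is zero for large $n$. After enlarging $c$, the map $\pi_{-1}I^{n+c}R\to\pi_{-1}I^nR$ is thus zero for all $n\geq0$.

Now take a class in the source. Its boundary in $\pi_{-2}I^{n+1+c}R$ maps to zero in $\pi_{-2}R$, hence in $\pi_{-2}I^{n+1}R$. So its image in $\pi_{-1}(I^nR/I^{n+1}R)$ lifts to $\pi_{-1}I^nR$, and the lift maps to zero in $\pi_{-1}I^{n-c}R$.
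\end{proof}

\begin{thm}\label{finite}
If $\pi_{-1}R$ is finite, then $\Pic(R)$ is finite.
\end{thm}
\begin{proof}
Since $\Pic(E)=\Z/2$ \cite{BR}, it suffices to count the $P$ with $E\ox_RP\simeq E$. Call $e\in\pi_0(P/I^n)$ a \emph{generator} if it generates the $E_0$-module $\pi_0(E\ox_RP/I^n)$.

We first claim that if $P/I^n$ has a generator $e$ for some $n>c$, then $P\simeq R$. The class $e$ gives an $\sphere[s]/I^n$-linear equivalence $R/I^n\simeq P/I^n$. Both $I^n/I^{n+1+c}$ and $I^{n-c}/I^{n+1}$ are $\sphere[s]/I^n$-modules, so the conclusion of Lemma \ref{AR} holds for $P$ and this $n$. The obstruction to lifting the reduction of $e$ from $P/I^{n-c}$ to $P/I^{n+1}$ lies in the image of the map in that lemma, so it vanishes. We obtain a generator of $P/I^{n+1}$ that agrees with $e$ modulo $I^{n-c}$. Iterating and passing to the limit gives a map $R\to P$ which is an equivalence after base change to $E$. This proves the claim.

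Fix $n=c+1$. An equivalence of $R$-modules $P'/I^n\simeq P/I^n$ gives a map $P'\to P/I^n$, which is a generator of $(P\ox_RP'^{-1})/I^n$. So $P$ is determined by the $R$-module $P/I^n$.

By Theorem \ref{descent}, $R$ is a retract of a module built from a fixed finite list of shifts of $E$. Hence every $P/I^n$ is a retract of a module built from the same list of shifts of $E/I^n$. The $R$-module $E/I^n$ is compact and has finite homotopy groups, so all groups of maps between such modules are finite. There are thus finitely many choices of attaching maps and idempotents, and so finitely many possible $P/I^n$.
\end{proof}

\section{A class in degree $-1$ at height six}\label{secsix}

From now on $p=2$. We write $Q=Q_8$, $Z=\{\pm1\}$ and $\bQ=Q/Z$. Let $\Lambda=\Z\{1,i,j,ij\}$ be the Lipschitz order and $\Delta\supset\Lambda$ the Hurwitz order, in which $\Lambda$ has index $2$. Both are $Q$-lattices under left multiplication. The completion of $\Delta$ is
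\[\Delta_2=W(\F_4)\langle\Pi\rangle/(\Pi^2=2,\ \Pi c=\bar c\,\Pi).\]

\begin{lem}\label{conj}
Over an algebraically closed field of characteristic $2$, any two quaternion subgroups of order $8$ in the automorphism group of a one-dimensional formal group of finite height are conjugate.
\end{lem}
\begin{proof}
The height is $2m$ with $m$ odd. By Skolem-Noether, the subgroups are conjugate in the division algebra of endomorphisms. The normalizer of $Q$ contains $1+i$, of valuation $1/2$. It also contains a uniformizer of the centralizer, of valuation $1/m$. So it contains elements of every valuation, and the conjugating element can be taken to be a unit.
\end{proof}

\subsection{The cohomology of $BC_2$}
Throughout Section \ref{secsix}, $k$ is algebraically closed and $E$ is the Lubin-Tate spectrum of the Honda formal group law $\Gamma_6$ of height $6$ over $k$. We let $\Delta_2$, and hence $Q$, act on $\Gamma_6$ by $\Pi(x)=x^8$ and $[c](x)=cx$ for $c\in\F_4$. This action is defined over $\F_{64}$, so the statements about spectral sequences in Theorem \ref{descent} apply.

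By Hahn-Shi \cite{HS}, $E$ is Real oriented and strongly even as a $Z$-spectrum. In particular,
\[\pi_0E^{hZ}=E_0,\qquad\pi_{-1}E^{hZ}=0,\]
and there is a unit in degree $\rho_Z$. Its norm makes $E$ $\rho_H$-periodic for every $Z\leq H\leq Q$.

Let $X=E^{BC_{2+}}$, with $Q$ acting through $E$ only. Then $X_0=E_0[[x]]/[2](x)$ is free of rank $64$. Restricting the Real orientation to $BC_2=(\mathbb{CP}^\infty)^Z$ and taking powers shows that $X\simeq E^{\oplus64}$ as a $Z$-equivariant module. Since $BC_{2+}$ is $K(6)$-locally dualizable and self-dual \cite{Str}, we also have $X^\vee\simeq X$ as $Q$-equivariant modules.

We write $\Omega^jk$ for the Heller shifts of the trivial $k[\bQ]$-module.

\begin{lem}\label{structure}
\begin{enumerate}
\item[(a)] The $k[\bQ]$-module $\overline{X}$ has $\Omega k$ as a direct summand.
\item[(b)] If $H\leq Q$ has order $4$, then $X\simeq E^{\oplus8}\oplus(E\wedge H/Z_+)^{\oplus28}$ as $H$-equivariant modules.
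\end{enumerate}
\end{lem}
\begin{proof}
Each $g\in Q$ is congruent to $1+c_g\Pi$ modulo $2$, and $g\mapsto c_g$ is an isomorphism $\bQ\cong\F_4$. The law $\Gamma_6$ is additive below degree $64$. So $g$ acts on $\overline{X}=k[x]/x^{64}$ by $x\mapsto x+c_gx^8$.

Put $y=x^8$. Then $y$ is invariant, the $x^iy^j$ with $0\leq i,j\leq7$ form a basis, and the action preserves $i+j$. The summand with $i+j=2$ is given by
\[x^2\mapsto x^2+c_g^2y^2,\qquad xy\mapsto xy+c_gy^2,\qquad y^2\mapsto y^2.\]
The functions $c_g$ and $c_g^2$ form a basis of $\Hom(\bQ,k)$. So this summand is isomorphic to the augmentation ideal $\Omega k$, which proves (a).

For (b), let $\gamma$ generate $H$ and set $\nu=x\cdot\gamma x=x^2+c_\gamma x^9$. Let $\lambda$ be the coefficient of $x^7y^7=x^{63}$, which is an invariant linear form. We have $\lambda(\nu^l)=0$ for $l<7$ and $\lambda(\nu^7)\neq0$. So the matrix $(\lambda(\nu^{i+j}))_{0\leq i,j\leq7}$ is invertible, and $1,\nu,\dots,\nu^7$ span a trivial direct summand of dimension $8$. For odd $i\leq55$, the lowest term of $(\gamma-1)x^i$ is $c_\gamma x^{i+7}$. Hence $\gamma-1$ has rank at least $28$, and the complementary summand is free of rank $28$ over $k[H/Z]$.

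Every element of $\overline{X}$ lifts to $\pi_0X^{hZ}$. The class $\nu$ lifts to $\pi_0X^{hH}$ as a norm. These lifts define an equivariant map $E^{\oplus8}\oplus(E\wedge H/Z_+)^{\oplus28}\to X$ which is an isomorphism modulo $\fm$.
\end{proof}

Let $\cC$ be the collection of finite tensor products over $E$ of copies of $X$ and $X^\vee$. For $Y\in\cC$ we use the spectral sequence
\[\cE_2^{s,t}(Y)=H^s(\bQ;M_t\ox_{E_0}Y_0)\Longrightarrow\pi_{t-s}Y^{hQ},\qquad M_t=\pi_tE^{hZ}.\]
This is the homotopy fixed point spectral sequence of $Y^{hZ}$. Each $M_t$ is finitely generated over $M_0=E_0$. These spectral sequences are compatible with tensor products and degenerate at a page $r_0$ independent of $Y$.

\subsection{Generic cohomology}
In this subsection, a \emph{module} is a finitely generated $E_0$-module with a semilinear action of $\bQ$. Write $H^*(\bQ;k)=k[a_1,a_2]$, where $a_1,a_2$ are dual to generators $g_1,g_2$ of $\bQ$. Let $\cS$ be the set of homogeneous permanent cycles of even degree in $H^*(\bQ;E_0)$ whose image in $k[a_1,a_2]$ is nonzero. We set
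\[\cH(M)=\cS^{-1}H^*(\bQ;M).\]

The targets of all differentials are killed by $4$. By the Leibniz rule, every class of even degree in $H^*(\bQ;E_0)$ therefore has a power which is a permanent cycle.

Suppose $\cO\neq0$ is a quotient of $E_0/2$ with trivial action. The fourth power of a homogeneous element of $\cO[a_1,a_2]$ lifts to $H^*(\bQ;E_0)$, because $a_i^2$ is an integral class and fourth powers in $\cO$ are norms. It follows that $\cH(\cO)$ is the homogeneous localization of $\cO[a_1,a_2]$ at the prime generated by $\fm$. It is a graded local ring. Its residue field $\mathbb{K}=\cH(k)$ is the graded fraction field of $k[a_1,a_2]$.

On finite-dimensional $k[\bQ]$-modules, $\cH$ is a symmetric monoidal functor to graded $\mathbb{K}$-vector spaces. Indeed, the K\"unneth map is a map of cohomological functors and is an isomorphism for the trivial module. We write $\omega(Y)=\cH(\overline{Y})$.

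Let $r=\dim\omega(X)$. The antisymmetrizer $\sum_{\sigma\in\Sigma_r}\mathrm{sgn}(\sigma)\sigma$ on $X^{\ox r}$ defines a class
\[\phi\in\pi_0F^{hQ},\qquad F=X^{\ox r}\ox(X^\vee)^{\ox r},\]
whose image in $\omega(F)$ is nonzero.

\begin{prop}\label{ideal}
There is an invariant ideal $\fa\subset\fm$ containing $2$ with the following properties.
\begin{enumerate}
\item[(a)] For $Y\in\cC$, the $\cH(E_0/\fa)$-module $\cH(Y_0/\fa)$ is free of rank $\dim\omega(Y)$. For every module $N$ killed by $\fa$, the K\"unneth map
\[\cH(N)\ox_{\cH(E_0/\fa)}\cH(Y_0/\fa)\longrightarrow\cH(N\ox Y_0)\]
is an isomorphism.
\item[(b)] For every module $M$ there are $n$ and $j$ such that, for all $Y\in\cC$, multiplication by $\phi^{\ox j}$ induces the zero map
\[\cH(\fa^nM\ox Y_0)\longrightarrow\cH(M\ox Y_0\ox F_0^{\ox j}).\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cF\subset\Spec E_0$ be the closed set of invariant primes $\fq$ such that $Q$ acts trivially on $E_0/\fq$. At such a prime, $Q$ acts on the formal group over $E_0/\fq$, with $-1$ acting by inversion. Since $-1$ is a commutator, the action on the Lie algebra shows that $2\in\fq$. The height at $\fq$ is then congruent to $2$ modulo $4$, so it is $2$ unless $\fq=\fm$. Thus $u_2$ vanishes on $\cF$ only at $\fm$, and $\dim\cF\leq1$.

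Let $\cO$ be the reduced ring of $\cF$. For an $\cO$-module $N$ with trivial action, $\cH(N\ox X_0)$ is the homology of
\[N\ox_{\cO}\bigl(\cH(\cO)\ox_{E_0}X_0\bigr),\qquad d=a_1(g_1-1)+a_2(g_2-1).\]
Since $\cH(\cO)$ is graded local, the free differential module in parentheses is the sum of a contractible one and one whose differential $d_{\min}$ vanishes modulo $\fm$. The latter has rank $r$. Let $\fa$ be the intersection of those $\fq\in\cF$ modulo which $d_{\min}$ vanishes. There are finitely many such primes, and $\fm$ is one of them.

Now $d_{\min}$ vanishes modulo $\fa$. This gives (a) for $Y=X$ and $N$ with trivial action. Every $N$ killed by $\fa$ has a finite filtration whose quotients have trivial action, so (a) holds for $Y=X$. The general case follows by induction, using $X^\vee\simeq X$.

For (b), let $\fq$ be a prime not containing $\fa$, and put $\fb=\bigcap_gg\fq$. We claim that there is an invariant $f\notin\fq$ with
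\begin{equation}\label{kill}\tag{3.1}
f\phi=0\quad\text{in }\cH(F_0/\fb).
\end{equation}
Suppose first that $\fq\notin\cF$, so that its inertia group $\overline{H}\leq\bQ$ is proper. By linear independence of characters, some transfer $f$ from $E_0^{\overline{H}}$ lies outside $\fq$. It annihilates every class restricting to zero on $\overline{H}$, and $\cS$ contains such a class. So $f=0$ in $\cH(E_0)$.

Suppose instead that $\fq\in\cF$. Then $\cH(E_0/\fq)$ is a graded local domain of dimension one, and inverting any invariant $f\in\fm\setminus\fq$ gives its graded fraction field. The functor $Y\mapsto\cH(Y_0/\fq)[f^{-1}]$ is symmetric monoidal, by the argument given for $\omega$. It sends $X$ to a vector space of dimension less than $r$, since $d_{\min}\neq0$ modulo $\fq$. It therefore kills $\phi$, and a power of $f$ satisfies \eqref{kill}.

We prove (b) by induction on the dimension of the support of $M$. It is clear when $M$ has finite length. Call $M$ \emph{special} if, for some prime $\fq$, it is killed by $\fb=\bigcap_gg\fq$ and all of its associated primes are conjugate to $\fq$.

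Let $M$ be special. If $\fa\subset\fq$, then $\fa M=0$. Otherwise the element $f$ of \eqref{kill} is a nonzerodivisor on $M$, and (b) holds for $M/f$ by induction. So for suitable $n$ and $j$, the image of the map in (b) consists of multiples of $f$. One more factor of $\phi$ kills it.

Any $M$ has a finite filtration with special quotients. Indeed, if $\fq$ is maximal among the associated primes of $M$, then the submodule killed by $\fb$ is special and nonzero. Submodules of special modules are special. It thus suffices to treat an extension $0\to M'\to M\to M''\to0$ in which (b) holds for $M'$, with exponent $n'$, and for all submodules of $M''$.

By Artin-Rees, choose $l$ with $\fa^lM\cap M'\subset\fa^{n'}M'$. Let $n''$ be an exponent for $\fa^lM''$. Take a class with coefficients in $\fa^{l+n''}M$. After multiplication by a fixed power of $\phi$, its image with coefficients in $\fa^lM$ comes from $\fa^lM\cap M'$. A further fixed power of $\phi$ kills its image with coefficients in $M$.
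\end{proof}

\subsection{Producing permanent cycles}
Every finite-dimensional indecomposable $k[\bQ]$-module is free, periodic, or isomorphic to some $\Omega^jk$ \cite[Section 4.3]{Ben}. The functor $\cH$ vanishes on the first two kinds. Fix a decomposition of $\overline{X}$ into indecomposables, and give \emph{weight} $j$ to the line in $\omega(X)$ coming from each summand $\Omega^jk$. Taking duals and tensor products defines a weight grading on $\omega(Y)$ for all $Y\in\cC$. Permutations and coevaluation maps preserve weights.

Since $\Omega^ik\ox\Omega^jk$ is the sum of $\Omega^{i+j}k$ and a free module, any nonzero element of weight $j$ in $\omega(Y)$ has nonzero image under some $k[\bQ]$-linear map $\overline{Y}\to\Omega^jk$.

We next define the operator which cancels differentials. Let $Y\in\cC$ and $m=\dim\omega(Y)$. Let $\sigma\in\Sigma_{m+1}$ act on $Y^{\ox(m+1)}$ by moving the $i$th factor to position $\sigma(i)$, and put
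\[\beta=\sum_{\sigma(1)<\sigma(2)}\mathrm{sgn}(\sigma)\sigma.\]
Dualizing the last $m-1$ inputs turns $\beta$ into a map of equivariant $E$-modules
\[\Phi\colon Y\ox Y\longrightarrow Y'=Y^{\ox(m+1)}\ox(Y^\vee)^{\ox(m-1)}.\]
We write $\tau$ for the transposition of the first two factors.

\begin{lem}\label{Phi}
\begin{enumerate}
\item[(a)] If $v\in\omega(Y)$ is a nonzero homogeneous element of weight $j$, then $\Phi(v\ox v)$ is nonzero of weight $2j$.
\item[(b)] If $N$ is killed by $\fa$, then $\Phi\circ(1+\tau)$ is zero on $\cH(N\ox Y_0\ox Y_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $v$ to a basis $v=e_1,e_2,\dots,e_m$. The tensor $e_1\ox e_1\ox e_2\ox\cdots\ox e_m$ appears with coefficient $1$ in its own image under $\beta$. This gives (a).

The composite $\beta(1-\tau)$ is the antisymmetrizer on $m+1$ letters, which vanishes on a free module of rank $m$. Since $2\in\fa$, part (b) follows from Proposition \ref{ideal}(a).
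\end{proof}

We say that a class in $\cH^0(Y_0)$ or $\cH^0(Y_0/\fa^n)$ \emph{has weight $j$} if its image in $\omega(Y)$ is nonzero of weight $j$. The operation $z\mapsto\Phi(z\ox z)$ doubles weights, and $z\mapsto z\ox\phi$ preserves them.

\begin{prop}\label{cycles}
For arbitrarily large $j$, there are a $Y\in\cC$ and a class $z\in\cH^0(Y_0)$ of weight $j$ which is a permanent cycle in $\cS^{-1}\cE_*(Y)$.
\end{prop}
\begin{proof}
We repeatedly replace the pair $(Y,z)$ using the two operations above. By Lemma \ref{structure}(a) and Proposition \ref{ideal}(a), there is a class of weight $1$ in $\cH(X_0/\fa)$. We may take it in degree $0$, since $a_1$ is a unit in $\cH(E_0/\fa)$.

Suppose that $z\in\cH^0(Y_0/\fa^n)$ has positive weight. Let $\delta z\in\cH^1(\fa^n/\fa^{n+1}\ox Y_0)$ be the obstruction to lifting it modulo $\fa^{n+1}$. By the Leibniz rule and Lemma \ref{Phi}(b),
\[\delta\,\Phi(z\ox z)=\Phi(1+\tau)(z\ox\delta z)=0.\]
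So classes of positive weight exist modulo every power of $\fa$.

Take $n$ and $j$ as in Proposition \ref{ideal}(b) for $M=\fa$, and take $z\in\cH^0(Y_0/\fa^{n+1})$ of positive weight. The obstruction to lifting its reduction from $Y_0/\fa$ to $Y_0$ comes from $\cH^1(\fa^{n+1}\ox Y_0)$, so it is killed by $\phi^{\ox j}$. Changing $Y$, we obtain a class $z\in\cH^0(Y_0)$ of positive weight.

Now suppose that $z$ survives to $\cS^{-1}\cE_l(Y)$, and let $M=M_{l-1}$. Suppose that $d_lz$ is represented by the image of a class $o\in\cH^l(\fa^iM\ox Y_0)$. This is certainly so for $i=0$. Then $\Phi(z\ox z)$ also survives to the $l$th page, and its differential is represented by the image of
\[\Phi(1+\tau)(z\ox o)\in\cH^l(\fa^iM\ox Y'_0).\]
By Lemma \ref{Phi}(b) with $N=\fa^iM/\fa^{i+1}M$, this class comes from $\cH^l(\fa^{i+1}M\ox Y'_0)$. We repeat until $i$ reaches the exponent of Proposition \ref{ideal}(b) for $M$, and then multiply by a power of $\phi$. The result is a class of positive weight surviving to the next page.

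After finitely many steps we reach page $r_0$, which does not depend on $Y$, so we have a permanent cycle. Further applications of $\Phi$ make its weight as large as we like.
\end{proof}

\begin{thm}\label{six}
There is an integer $a_0$, independent of $k$, such that $\pi_{-1}(X^{\ox a})^{hQ}\neq0$ for all $a\geq a_0$.
\end{thm}
\begin{proof}
Let $\sigma_1$ and $\sigma_2$ be the sign representations corresponding to $a_1$ and $a_2$. Choose an even $q>0$ such that $\Sigma^{q\sigma_i}E\simeq\Sigma^qE$ as equivariant modules for $i=1,2$ \cite[Theorem C]{DHL}.

Apply Proposition \ref{cycles} with $j>q$ and clear denominators. We obtain a permanent cycle $z\in H^n(\bQ;Y_0)$, with $n$ a positive multiple of $q$, whose image in $\omega(Y)$ is nonzero of weight $j$. Under a suitable map $\overline{Y}\to\Omega^jk$, it is sent to a class
\[\zeta\in\hat H^n(\bQ;\Omega^jk)\cong\hat H^{n-j}(\bQ;k)\]
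which is not $\cS$-torsion. So $\zeta$ is a nonzero polynomial of degree $n-j$. Let $a_1^{i_1}a_2^{i_2}$ be a monomial occurring in it. Since $j>q$, we can write $n=n_1+n_2$, where $n_1>i_1$ and $n_2>i_2$ are multiples of $q$.

Put $W=n_1\sigma_1+n_2\sigma_2$. The group $\bQ$ acts freely on $S(n_1\sigma_1)\times S(n_2\sigma_2)$, and the framed fundamental class of this manifold is a stable equivariant map $S^{W-2}\to E\bQ_+$. The manifold is a framed boundary, so the composite to $S^0$ is null. The class therefore lifts to $S^{W-1}\to\widetilde{E}\bQ$.

Let $e=\tau_{\geq0}E^{hZ}$. We have $\Sigma^{W}e\simeq\Sigma^ne$ as $\bQ$-spectra, so this lift gives an element of $\pi_{n-1}e^{t\bQ}$. Its image
\[w_0\in\hat H^{1-n}(\bQ;E_0)\]
is a permanent cycle in the Tate spectral sequence of $E^{hZ}$. Up to a unit, $w_0$ reduces to the class of $\mathbb{RP}^{n_1-1}\times\mathbb{RP}^{n_2-1}$ in $H_{n-2}(\bQ;k)=\hat H^{1-n}(\bQ;k)$.

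The product $w=w_0z\in H^1(\bQ;Y_0)$ is then a permanent cycle in the Tate spectral sequence of $Y^{hZ}$, and hence in $\cE_*(Y)$. Its image in $\hat H^1(\bQ;\Omega^jk)\cong H_{j-2}(\bQ;k)$ is a unit multiple of
\[\zeta\cap[\mathbb{RP}^{n_1-1}\times\mathbb{RP}^{n_2-1}].\]
This is nonzero, because $i_1<n_1$ and $i_2<n_2$. A class in filtration $1$ is not the target of a differential, so $\pi_{-1}Y^{hQ}\neq0$.

We have $Y\simeq X^{\ox a_0}$ for some $a_0$. This is a retract of $X^{\ox a}$ for $a\geq a_0$, since $E$ is a retract of $X$. Finally, we may carry out the construction over $\overline{\F}_2$. The class $w$ is nonzero modulo $\fm$, so it stays nonzero over any larger field.
\end{proof}

\subsection{Passing to tori}
For a $Q$-lattice $T$, let $\bP_T=K(\Hom(T,\Z),2)$, so that $H^2(\bP_T;\Z)=T$. The space $\bP_\Lambda$ is $(\mathbb{CP}^\infty)^4$, coinduced from complex conjugation on $\mathbb{CP}^\infty$. The inclusion $\Lambda\subset\Delta$ gives an equivariant fibration
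\[BC_2\longrightarrow\bP_\Delta\longrightarrow\bP_\Lambda.\]
Let $D_\Lambda\subset\bP_\Lambda$ be the fat wedge, where at least one of the four coordinates is the base point. Let $D_\Delta\subset\bP_\Delta$ be its preimage.

The norm of the Real orientation, moved to degree $0$ by periodicity, is a class $N\in\pi_0(E^{\bP_{\Lambda+}})^{hQ}$ which vanishes on $D_\Lambda$. Its underlying class is the product of four coordinates $x_g$, $g\in\bQ$, which are permuted by $\bQ$.

Let $T=\Delta^a\oplus\Lambda^b$ and $d=a+b$. Pulling back $N$ along the $d$ projections gives classes $N_1,\dots,N_d$ in $\pi_0(E^{\bP_{T+}})^{hQ}$. Restriction induces an equivariant map
\begin{equation}\label{koszul}\tag{3.2}
E^{\bP_{T+}}/(N_1,\dots,N_d)\longrightarrow E^{(D_\Delta^a\times D_\Lambda^b)_+}.
\end{equation}
This is an equivalence by inspection of cells when $a=0$, and by the Leray-Hirsch theorem in general.

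\begin{prop}\label{tori}
If $a\geq a_0$ and $b\geq1$, then $\pi_{-1}\bigl(E^{\bP_{T+}}/(N_1,\dots,N_d)\bigr)^{hQ}\neq0$.
\end{prop}
\begin{proof}
We exhibit an equivariant retract of the target of \eqref{koszul} whose homotopy fixed points have nonzero $\pi_{-1}$. The product cells of $D_\Lambda$ of positive dimension have the form $Q\times_HD(j\rho_H)$, where $Z\leq H$ and $H\neq Q$.

Suppose first that $\pi_{-1}E^{hH}\neq0$ for some $H$ of order $4$. (A gap theorem for $H$ would exclude this case, but we do not need one.) Each monomial in the $x_g$ lifts to the homotopy fixed points of its stabilizer, as a norm. The monomials of degree at most $2$ therefore define an equivariant map from a sum of induced modules to $E^{D_{\Lambda+}}$. It becomes an equivalence on restriction to the $4$-skeleton. One of the summands is $E\wedge Q/H_+$, which is the required retract.

Suppose now that $\pi_{-1}E^{hH}=0$ for all $H$ of order $4$. Filter $D_\Delta$ by the preimages of the skeleta of $D_\Lambda$. The fixed set $\bP_\Lambda^H$ is a product of copies of $\mathbb{RP}^\infty$, so the center of a cell $D(j\rho_H)$ is joined to the base point by a path of $H$-fixed points. The fiber over the base point is $BC_2$ with a pointed, hence trivial, action. So the fibration is equivariantly trivial over each cell.

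By $\rho_H$-periodicity, $E^{D_{\Delta+}}$ is thus the limit of a tower over $X$ whose layers are finite sums of modules coinduced from the restriction of $X$ to subgroups $Z\leq H\neq Q$. The obstructions to an equivariant section $X\to E^{D_{\Delta+}}$ lie in sums of the groups $\pi_{-1}(X^\vee\ox X)^{hH}$. These vanish by Lemma \ref{structure}(b) and our assumption. Taking external products of sections shows that $X^{\ox a}$ is a retract, and we conclude by Theorem \ref{six}.
\end{proof}

\section{From height six to all large heights}\label{sectrans}

We return to a finite field $k$, the spectrum $E=E_h$ of a pair $(k,\Gamma)$, and a finite group $G$ with $Q\leq G\cap\cO_h^\times$. We suppose that
\[h=2m=6+4d,\qquad d=a+b,\qquad b\geq1.\]
We put $T=\Delta^a\oplus\Lambda^b$ and $T_2=T\ox\Z_2$.

Let $\bG$ be the universal $2$-divisible group over $E_0$. By the \emph{height} of a point we mean the height of the connected part of $\bG$ there. We call a prime $\fq$ \emph{fixed} if it is $Q$-invariant and $Q$ acts trivially on $E_0/\fq$.

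\subsection{A point of Lubin-Tate space}

\begin{prop}\label{point}
There is a prime $\fp\subset E_0$, minimal among the fixed primes of height at least $6$, with the following property. Over an algebraic closure $K$ of its residue field, there is a $Q$-equivariant isomorphism
\[\bG_K\cong\Gamma_6[2^\infty]\times(T\ox\Q_2/\Z_2),\]
for a suitable identification of $Q$ with the standard quaternion group.
\end{prop}
\begin{proof}
Let $\mathcal{V}$ be the ring of integers in a completed algebraic closure of $\bar k((t))$. By Berthelot \cite{Ber}, $2$-divisible groups over this perfect valuation ring are classified by their contravariant Dieudonn\'e modules.

Let $M$ be free over $W(\mathcal{V})$ on $e_0,\dots,e_{h-1}$, and set $e_{j+h}=2e_j$. Let $\Delta_2$ act by $\Pi e_j=e_{j+m}$ and $[c]e_j=[c^{2^j}]e_j$ for $c\in\F_4$. Define a Frobenius by
\[Fe_j=\begin{cases}e_{j+1}+[t]e_{j+4-m}&j\equiv-4\pmod m,\\ e_{j+1}&\text{otherwise.}\end{cases}\]
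It commutes with $\Delta_2$ because $m$ is odd. It differs from the shift $e_j\mapsto e_{j+1}$ by a unipotent automorphism of $M$, so it defines a one-dimensional group of height $h$ with connected special fiber.

Modulo $2$, the four successive blocks of basis vectors of sizes $m-3,3,m-3,3$ are the quotients of an $F$-stable filtration. After inverting $t$, the operator $F$ is bijective on the first and third blocks and nilpotent on the others. So the generic fiber has \'etale rank $4d$.

The Tate module of its \'etale part is free of rank $d$ over $\Delta_2$, and so is contained in the $Q$-lattice $\Delta_2^a\oplus(\frac12\Lambda_2)^b\cong T_2$. We divide by the closure of the corresponding finite subgroup. This gives a group over $\mathcal{V}$ with a $Q$-action, whose generic fiber has connected height $6$ and Tate module $T_2$.

By Lemma \ref{conj}, we can identify its special fiber with $\Gamma_{\bar k}$ so that the two copies of $Q$ agree. Modulo a small power of $t$ its formal group has exact height $h$, so it is constant there by Lazard's theorem. It is therefore classified by a $Q$-invariant map $E_0\to\mathcal{V}$. The kernel $\fq$ is a fixed prime of height $6$.

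Choose $\fp\subset\fq$ minimal among the fixed primes of height at least $6$. The height is constant on $\Spec(E_0/\fp)_\fq$, so the Tate module of the \'etale quotient is a local system there. It is thus $T_2$ at $\fp$ as well. We apply Lemma \ref{conj} once more to the connected part over $K$. The automorphisms of $Q$ introduced along the way are harmless, since they all extend to automorphisms of $\Lambda$ and of $\Delta$.
\end{proof}

\subsection{The local model}
Let $E'$ be the Lubin-Tate spectrum of $(K,\Gamma_6)$, with formal group $\hat\bG'$, and let
\[A=(E')^{\bP_{T+}},\]
with the diagonal action of $Q$. Then $\Spf A_0=\Hom(T,\hat\bG')$.

We use the following theorem of Lurie \cite[Section 3.1]{Lurie}. Let $\bG_0$ be a nonstationary $p$-divisible group over an $F$-finite Noetherian $\F_p$-algebra $R_0$. There is a connective Noetherian $\E_\infty$-ring $R^{\mathrm{un}}_{\bG_0}$, complete along a surjection to $R_0$, with the following universal property. Continuous maps from it to a complete adic $\E_\infty$-ring $C$ correspond to $p$-divisible groups $\bH$ over $C$ with a \emph{tagging}. A tagging consists of a map $R_0\to\pi_0C/J$, for a finitely generated ideal of definition $J$, and an isomorphism $\bG_0\cong\bH$ over $\pi_0C/J$, taken up to enlarging $J$. Moreover, $E$ is the algebra over $R^{\mathrm{un}}_\Gamma$ classifying orientations of the identity component \cite[Sections 4.3 and 6]{Lurie}.

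\begin{prop}\label{model}
There is a $Q$-equivariant $\E_\infty$-ring map $E\to A$ lifting $E_0\to K$. It exhibits $A_0$ as prorepresenting the lifts of $E_0\to K$ to Artinian local rings with residue field $K$.
\end{prop}
\begin{proof}
Take $R_0=E_0/2$ and $\bG_0=\bG_{R_0}$. This is nonstationary, because its Kodaira-Spencer map is an isomorphism. The ring $R^{\mathrm{un}}_{\bG_0}$ is complete local. With the topology of its maximal ideal, it has the universal property of $R^{\mathrm{un}}_\Gamma$. So the two rings agree, and an oriented $2$-divisible group over $A$ with a $\bG_0$-tagging determines a map $E\to A$.

By the construction of the Quillen formal group \cite[Section 4.1]{Lurie}, the identity $\Spf\tau_{\geq0}A=\Hom(T,\hat\bG')$ holds spectrally. Let $\bG'$ be the $2$-divisible group over $\tau_{\geq0}E'$. Over any truncated $\tau_{\geq0}A$-algebra in which the maximal ideal is nilpotent, we have a tautological map $T\to\hat\bG'\to\bG'$. Pushing out $T\to T[1/2]$ along it gives an extension
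\[0\longrightarrow\bG'\longrightarrow\bH\longrightarrow T\ox\Q_2/\Z_2\longrightarrow0.\]
These assemble to a $2$-divisible group $\bH$ over $\tau_{\geq0}A$ \cite[Section 3.2]{Lurie}. Its identity component is $\hat\bG'$, so it is oriented over $A$.

The construction is functorial in the pair $(\Gamma_6,T)$, so $\bH$ is coherently $Q$-equivariant. Proposition \ref{point} gives a $Q$-invariant tagging. Since the taggings of a given group form a set, we obtain a coherently equivariant map $E\to A$.

By the universal property, lifts of $E_0\to K$ are the same as deformations of $\bG_K$. By Drinfeld \cite[Proposition 4.5]{Dri}, $\bH$ over $A_0$ is the universal such deformation.
\end{proof}

\begin{lem}\label{fiber}
\begin{enumerate}
\item[(a)] The fiber of $\Spec A_0\to\Spec E_0$ over $\fp$ has dimension $d$, and the classes $N_1,\dots,N_d$ form a system of parameters on it.
\item[(b)] The stabilizer in $G$ of the point $E_0\to K$ is $Q$.
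\end{enumerate}
\end{lem}
\begin{proof}
The ring $A_0$ is topologically generated by $E_0$ and $W(K)$. So a prime of $A_0$ is fixed if and only if its image in $\Spec E_0$ is, and the two have the same height. That image is contained in $\fp$. By the minimality of $\fp$, the fiber is, as a set, the locus of fixed primes of height at least $6$. This locus is the formal group scheme $\Hom_Q(T,\Gamma_6)$ over $K$. It is isogenous to $\Hom_Q(\Lambda^d,\Gamma_6)=\Gamma_6^d$, on which $N_i$ is the fourth power of the $i$th coordinate. This proves (a).

Let $G_\fp\geq Q$ be the stabilizer. It fixes $k$, so it spans a division algebra $D\subset\End(\Gamma)\ox\Q$. By the rigidity of endomorphisms, the order $\mathcal{A}\subset D$ spanned by $G_\fp$ acts on $\bG$ over $E_0/\fp$, and hence on $\Gamma_6$ and on $T_2$.

The group $G_\fp$ fixes the fiber pointwise, so $\Hom_{\mathcal{A}}(T_2,\Gamma_6)$ has dimension at least $d$. But $T_2$ is isogenous to a free $\mathcal{A}$-module of rank $4d/\dim D$, so this dimension is $4d/\dim D$. Thus $\dim D=4$, and $\mathcal{A}$ is $\Lambda_2$ or $\Delta_2$. Since $b\geq1$, the lattice $T_2$ is not stable under $\Delta_2$. So $G_\fp$ is a finite subgroup of the pro-$2$-group $\Lambda_2^\times$. As $Q$ is a maximal finite $2$-subgroup of $\Delta_2^\times$, we have $G_\fp=Q$.
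\end{proof}

We now compare the homotopy fixed point spectral sequence $\cE_*(E)$ for $G$ with the spectral sequence $\cE_*(A)$ for $Q$. Let $C=\cE_\infty^{0,0}(E)$ and $C'=\cE_\infty^{0,0}(A)$. We write $C_\fp$ for the localization of $C$ at $\fp\cap C$.

\begin{prop}\label{basechange}
The map $C_\fp\to C'$ is a flat local map of Noetherian rings with Cohen-Macaulay closed fiber, and $A_0$ is finite over $C'$. For all $s$ and $t$,
\[\cE_\infty^{s,t}(A)\cong\cE_\infty^{s,t}(E)\ox_CC'.\]
\end{prop}
\begin{proof}
Let $B=\Z_2[[s_2,\dots,s_h]]\subset C$, with the $s_i$ as in Lemma \ref{params}. Then $E_0$ is finite over $B$. The $s_i$ form a $2$-basis of $B/2$. So lifts of $B\to K$ are prorepresented by $B'=W(K)[[y_2,\dots,y_h]]$, where $s_i\mapsto[\bar s_i]+y_i$. The local map $B_{\fp\cap B}\to B'$ is formally smooth, hence flat with regular closed fiber \cite[$0_{\mathrm{IV}}$, 19.7.1]{EGA}.

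The ring $E_0\ox_BB'$ is a product of complete local rings, indexed by the $K$-points of $E_0$ above the given point of $B$. By Proposition \ref{model}, the factor at our point is $A_0$. Let $\epsilon$ be the invariant idempotent corresponding to its $G$-orbit. Lemma \ref{fiber}(b), Shapiro's lemma and flatness give
\[\epsilon\cdot\bigl(H^s(G;\pi_tE)\ox_BB'\bigr)\cong H^s(Q;\pi_tA).\]

The differentials of $\cE_*(A)$ are $B'$-linear. Indeed, inductively $d_r$ restricts to a derivation from $B'$ to a finitely generated $B'$-module killed by $8$. It vanishes on $W(K)$, since $K$ is perfect, and on the permanent cycles $s_i$. So it is zero.

Hence $E^{hG}\to A^{hQ}$ induces a map of spectral sequences $\cE_*(E)\ox_BB'\to\cE_*(A)$. The idempotent $\epsilon$ is a permanent cycle in the source, and the map is an isomorphism on the summand $\epsilon(\cE_2(E)\ox_BB')$. So
\[\cE_\infty(A)\cong\epsilon\cdot(\cE_\infty(E)\ox_BB').\]
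In particular, $C'$ is a local factor of $C\ox_BB'$. So it is flat over $C_\fp$, and its closed fiber is finite flat over that of $B_{\fp\cap B}\to B'$. All the claims follow.
\end{proof}

\subsection{The failure of the gap}

\begin{thm}\label{gapfails}
Let $h\geq4a_0+10$, and let $G\leq\mathbb{G}_h$ be a finite subgroup such that $G\cap\cO_h^\times$ contains $Q_8$. Then $\pi_{-1}E_h^{hG}$ is infinite.
\end{thm}
\begin{proof}
Take $b=1$ and $a=(h-10)/4\geq a_0$ above. The closed fiber of $C_\fp\to C'$ is the image, under a finite map, of the fiber in Lemma \ref{fiber}(a). So the permanent cycles $N_1,\dots,N_d\in C'$ form a system of parameters on it. Since it is Cohen-Macaulay, they form a regular sequence there.

By the local criterion for flatness \cite[Theorem 22.5]{Mat}, they are then regular on $M\ox_{C_\fp}C'$ for every finitely generated $C_\fp$-module $M$. By Proposition \ref{basechange} and the vanishing line, they are regular on every $\pi_jA^{hQ}$. Therefore
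\[(\pi_{-1}A^{hQ})/(N_1,\dots,N_d)\cong\pi_{-1}\bigl(A/(N_1,\dots,N_d)\bigr)^{hQ}.\]
The right side is nonzero by Proposition \ref{tori}.

So $\cE_\infty^{s,s-1}(A)\neq0$ for some $s$, and Proposition \ref{basechange} gives $\cE_\infty^{s,s-1}(E)\ox_CC_\fp\neq0$. The prime $\fp$ has height $6<h$ in our sense, so it is not maximal, and neither is $\fp\cap C$. A module whose support contains a nonmaximal prime is infinite.
\end{proof}

This proves Theorem \ref{thmB} with $h_0=4a_0+10$. Corollary \ref{corC} follows from Theorem \ref{infinite}, since $\mathrm{RO}(G)$ is countable.

\subsection{Conclusions}
We close with a remark on the range of heights. The construction of Section \ref{secsix} cannot start at height $2$. There $\overline{X}=k[x]/x^4$ is the sum of two trivial modules and a periodic one, so there is no class of positive weight. At height $6$, the summand $\Omega^2k$ already occurs in $\overline{X}^{\ox2}$. Our $a_0$ is much larger than $2$ because each use of $\Phi$ adds tensor factors. By Theorem \ref{thmA}, the remaining quaternionic cases of Question \ref{q1} for $G=Q_8$ amount to the following.

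\begin{quest}
For which heights $h\equiv2\pmod4$ below $h_0$ is $\pi_{-1}E_h^{hQ_8}$ infinite?
\end{quest}

\end{document}
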